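\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Phibar}{\overline{\Phi}}
\newcommand{\FWER}{\mathrm{FWER}}
\newcommand{\Hoch}{\mathsf{H}}

\begin{document}

\begin{center}
{\bf\LARGE Hochberg's procedure under arbitrary correlation:\\[4pt]
Four one-sided nulls suffice}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hochberg's step-up procedure controls the familywise error rate (FWER)
for one-sided Gaussian tests with nonnegative correlations. Negative
correlations can break the Simes inequality on which this guarantee rests.
Gou and Tamhane conjectured that the procedure is nonetheless
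conservative under negative dependence, apart from very small
families. We settle this question for Gaussian statistics. If all
correlations are nonpositive and at least four nulls are true, then
the FWER is at most $\alpha$ for every $\alpha \le 0.05$. The same
holds for all correlation matrices, with any pattern of signs, when
$\alpha$ is below a universal constant that does not depend on the
number of tests. The threshold of four is sharp. Families with two or
three true nulls are repaired by lowering a single critical value from
$\alpha/2$ to $\gamma\alpha$: at small levels, this gives strong
control under every correlation matrix if $\gamma < \sqrt2/3$, and it
does not if $\gamma > \sqrt2/3$.
\end{abstract}

\section{Introduction}

Hochberg's procedure~\cite{Hoc88} is a standard way to control the
familywise error rate (FWER), particularly in clinical trials with
several endpoints. It uses the same critical values as Holm's
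procedure~\cite{Hol79} and always rejects at least as many hypotheses.
Holm's procedure, however, is valid under any dependence, while the
validity of Hochberg's is deduced from the Simes
inequality~\cite{Sim86}. For one-sided Gaussian tests, that inequality
holds when all correlations are nonnegative~\cite{Sar98,BY01}, and it
can fail otherwise~\cite{HR95,SC96,BSW08}. Practitioners who cannot
vouch for the signs of the correlations are therefore steered toward
the less powerful method (see, e.g.,~\cite{Huq16}).

The failure of the Simes inequality does not decide the matter,
because Hochberg's procedure is a conservative shortcut to the closed
Simes test. Gou and Tamhane~\cite{GT18} conjectured that this
conservatism is enough to absorb negative dependence. The question is
delicate. Under negative correlation even the Bonferroni bound is
nearly exact, and the room that it leaves can be far smaller than
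$\alpha^2$. When both signs are present, neither the methods for
positive dependence nor those for negative dependence apply.

In this paper, we show that for Gaussian statistics the answer is
determined by the number $n$ of true nulls. Under nonpositive
correlations, the procedure is valid at all levels $\alpha \le 0.05$
as soon as $n \ge 4$. Under arbitrary correlations, it is valid for all
$n \ge 4$ and $\alpha \le \alpha_0$, where $\alpha_0 > 0$ is a universal
constant. It can fail for $n = 2$ and $n = 3$, and we determine how
much one critical value must be lowered to remove these exceptions.
Our bounds are exact, with no remainder term. The constant $\alpha_0$
that our proof yields is very small, so conventional levels with mixed
signs are not covered.

\paragraph{Related work.}
The closest work is that of Gou and Tamhane~\cite{GT18}. They proved
FWER control for a slightly modified procedure when the law of the
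$p$-values is a mixture of bivariate components, and they supported the
conjecture for other laws by simulation. The special role of the
smallest families is already visible in their model, which does not
include general Gaussian vectors. For the Simes test, and hence for
Hochberg's procedure, Chi, Ramdas and Wang~\cite{CRW25} obtained the
bound $\alpha + O(\alpha^2)$ under negative dependence.
Wei~\cite{Wei26} obtained the bound $2e\alpha$ for one-sided Gaussian
tests with arbitrary correlation. Neither bound gives the nominal
level, and no bound on the Simes test can do so in our setting.

For two-sided Gaussian tests, Zhang~\cite{Zha26} proved the exact Simes
inequality below a level that depends on the number of tests. As in
that paper, part of our argument weighs the contribution of pairs
against a remainder coming from triples. In the one-sided problem, the
pair contributions can have either sign, and a separate argument is
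needed for uniformity in the dimension. That argument uses a recent
comparison inequality of Mulgund~\cite{Mul26}. The analogous questions
for the false discovery rate have negative answers~\cite{Dob26,Lei26}.

\section{Background and problem formulation}

\subsection{One-sided Gaussian tests}

We observe $X \sim N(\mu,\Sigma)$ in $\mathbb{R}^m$, where
$\Sigma = (\rho_{ij})$ is an unknown and possibly singular correlation
matrix. The $i$th null hypothesis is $\mu_i \le 0$, and its $p$-value
is $\Phibar(X_i)$, where $\Phibar = 1-\Phi$ is the standard normal tail.
We write $\phi$ for the standard normal density and $n$ for the number
of true nulls. The FWER is the probability of rejecting at least one
true null. A procedure controls it \emph{strongly} if
$\FWER \le \alpha$ for every $\mu$.

\subsection{Step-up procedures}

Given $\gamma \in [1/3,1/2]$, set $a_1 = \alpha$, $a_2 = \gamma\alpha$
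and $a_\ell = \alpha/\ell$ for $\ell \ge 3$. The procedure
$\Hoch_\gamma$ rejects the hypotheses with the $K$ smallest $p$-values.
Here $K$ is the largest $k$ for which the $k$th smallest $p$-value is
at most $a_{m-k+1}$, and $K=0$ if there is no such $k$. Hochberg's
procedure is $\Hoch_{1/2}$.

The FWER can be bounded in terms of the true nulls alone. Label them
$1,\dots,n$, and put $Z_i = X_i - \mu_i$ and $p_i = \Phibar(Z_i)$. With
$c_k = a_{n-k+1}$, define
\[
R = \max\big\{k \le n : \#\{i \le n : p_i \le c_k\} \ge k\big\},
\qquad S = \{i \le n : p_i \le c_R\},
\]
where $R = 0$ and $S = \emptyset$ if no $k$ qualifies. By maximality,
$|S| = R$. If $\Hoch_\gamma$ rejects $V \ge 1$ true nulls, then
$m - K \ge n - V$, so each of them has
$p_i \le \Phibar(X_i) \le a_{m-K+1} \le c_V$. Consequently,
\begin{equation}\label{EqReduce}
\FWER \le \P[R \ge 1].
\end{equation}
Equality is approached when the null means are zero and the other means
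tend to infinity. From now on, all indices refer to true nulls. For
$n \ge 3$, the critical values satisfy
\begin{equation}\label{EqCrit}
\frac{\alpha}{n} = c_1 \le c_2 \le \dots \le c_n
\qquad\text{and}\qquad c_k \le \frac{\alpha}{n-k+1}.
\end{equation}
In particular $c_k \le k\alpha/n$, which is also true for $n \le 2$.
The Simes inequality therefore gives $\P[R \ge 1] \le \alpha$ when all
$\rho_{ij} \ge 0$~\cite{BY01}. We call $\{i,j\}$ a \emph{negative pair},
and $j$ a \emph{negative partner} of $i$, if $\rho_{ij} < 0$.

\section{Main results}

Section~\ref{SecGeneral} gives a bound that holds at every level and
for every correlation matrix. Sections~\ref{SecArb} and~\ref{SecNeg}
state our guarantees, and Section~\ref{SecSharp} shows that their
thresholds cannot be improved.

\subsection{A general bound based on proxies for the rejection count}
\label{SecGeneral}

\subsubsection{Defining the proxies}

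Let $n \ge 3$. For each $i$, we replace $R$ by a proxy that ignores the
negative partners of $i$:
\[
K_i = \max\big\{1 \le k \le n-1 :
\#\{j \ne i : \rho_{ij} \ge 0,\ p_j \le c_k\} \ge k-1\big\}.
\]
Set $b_k = 1/2$ for $2 \le k \le n/2$ and $b_k = 1/k$ otherwise. The
sequence $b_k$ is nonincreasing, and $b_k \ge 1/k$. We define the
weights and their deficit by
\[
W_i = b_{K_i}\one\{p_i \le c_1\}
 + \frac{1}{K_i}\one\{c_1 < p_i \le c_{K_i}\},
\qquad
D = \Big(1 - \sum_{i} W_i\Big)_+ \one\{R \ge 1\}.
\]
Finally, let $I = \#\{i : p_i \le c_1,\ K_i = 1\}$, and put
\[
A = \sum_i \P[p_i \le c_1,\ K_i \ge 2],
\qquad Q = \frac{A}{4} + \E(I-1)_+ .
\]

\subsubsection{Interpretation}

The Bonferroni test wastes part of its level whenever two $p$-values
fall below $c_1$. The quantity $Q$ is a share of this waste that is
still available after the step-up rule has dealt with all nonnegatively
correlated groups. It must pay for the deficit $D$, which comes from
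negative pairs in $S$.

At small levels, a negative pair with correlation $\rho$ falls in
$(c_1,c_2]^2$ about $\big((c_2/c_1)^{1/(1+\rho)}-1\big)^2$ times as often as it
falls in $[0,c_1]^2$. This ratio blows up as $\rho \to -1$. However,
any three statistics include a pair with $\rho \ge -1/2$, and such a
pair outweighs all pairs whose correlation is much lower. We should
therefore expect validity when $c_2/c_1 < \sqrt2$. For Hochberg's
procedure, $c_2/c_1 = n/(n-1)$, and this condition says $n \ge 4$.

\subsubsection{The bound}

\begin{thm}\label{ThmGeneral}
Let $n \ge 3$, and suppose that~\eqref{EqCrit} holds. For every
correlation matrix,
\begin{equation}\label{EqGeneral}
\P[R \ge 1] \le \alpha - Q + \E D .
\end{equation}
Moreover, the deficit $D \in [0,1]$ has the following properties.
\begin{itemize}
\item[(a)] If $1 \le R \le n-1$, then $D$ is at most the fraction of
elements of $S$ that have a negative partner in $S$.
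\item[(b)] If $R \le n/2$ and at least two $p$-values are at most
$c_1$, then $D = 0$.
\item[(c)] If $R = 2$, then $D = 0$ unless $S$ is a negative pair with
both $p$-values in $(c_1,c_2]$.
\end{itemize}
\end{thm}

\subsection{Arbitrary correlations}
\label{SecArb}

Our main result shows that $Q$ covers the deficit, uniformly over the
dimension and the correlation matrix.

\begin{thm}\label{ThmArb}
For each $\kappa \in [1,\sqrt2)$, there is a constant
$\alpha_0(\kappa) > 0$ with the following property. If
$\alpha \le \alpha_0(\kappa)$, $n \ge 3$, condition~\eqref{EqCrit}
holds and $c_2 \le \kappa c_1$, then $\P[R \ge 1] \le \alpha$ for every
correlation matrix.
\end{thm}

\begin{cor}\label{CorArb}
The following statements hold for all $m$ and all $\Sigma$.
\begin{itemize}
\item[(a)] If $\alpha \le \alpha_0(4/3)$, then Hochberg's procedure has
$\FWER \le \alpha$ whenever $n \notin \{2,3\}$.
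\item[(b)] If $\gamma < \sqrt2/3$, then $\Hoch_\gamma$ controls the
FWER strongly at all levels below a positive constant that depends only
on $\gamma$.
\end{itemize}
\end{cor}

Since $\sqrt2/3 \approx 0.471$, part (b) requires a reduction of
about six percent in one critical value.

\subsection{Nonpositive correlations}
\label{SecNeg}

In the negatively dependent case considered by Gou and Tamhane, the
guarantee extends to the levels used in practice.

\begin{thm}\label{ThmNeg}
Suppose that $\rho_{ij} \le 0$ for all pairs of distinct true nulls,
and that $\alpha \le 0.05$. Then Hochberg's procedure has
$\FWER \le \alpha$ whenever $n \notin \{2,3\}$, and $\Hoch_{0.4}$ has
$\FWER \le \alpha$ for every $n$.
\end{thm}

\subsection{Sharpness}
\label{SecSharp}

\begin{prop}\label{PropSharp}
Suppose that the true nulls have mean zero and common correlation
$-1/2$. For all sufficiently small $\alpha$, and for sufficiently large
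non-null means, Hochberg's procedure has $\FWER > \alpha$ when
$n \in \{2,3\}$. The same is true of $\Hoch_\gamma$ when $n = 3$ and
$\gamma > \sqrt2/3$.
\end{prop}

\section{Proofs}

\subsection{Technical tools}

We use Slepian's inequality~\cite{Sle62} in the following form: for a
centered Gaussian vector with unit variances, the probability
$\P[Z_i \ge t_i \text{ for all } i]$ is nondecreasing in the
correlations. For two null statistics with correlation $\rho$, and for
$0 < c \le c' < 1$, write
\[
\pi_\rho(c) = \P[p_1 \le c,\ p_2 \le c],
\qquad q_\rho(c,c') = \P[p_1, p_2 \in (c,c']].
\]
Thus $\pi_\rho(c)$ is nondecreasing in $\rho$, and
$\pi_\rho(c) \le c^2$ for $\rho \le 0$. The next two lemmas are proved
in Appendix~\ref{AppTools}.

\begin{lem}\label{LemPair}
Let $\rho > -1$ and $\beta = 2/(1+\min\{\rho,0\})$.
\begin{itemize}
\item[(a)] We have $\pi_\rho(c') \le (c'/c)^{\beta}\,\pi_\rho(c)$ and
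$\pi_\rho(c) \ge c^{\beta}$.
\item[(b)] If $\rho \le 0$, then
$q_\rho(c,c') \le \big((c'/c)^{\beta/2}-1\big)^2\,\pi_\rho(c)$.
\item[(c)] If $c' \le 0.05$, then on $[-1,0]$ the function
$\rho \mapsto q_\rho(c,c')$ is nondecreasing and the function
$\rho \mapsto \pi_\rho(c)$ is convex.
\end{itemize}
\end{lem}

\begin{lem}\label{LemTriple}
If three null statistics include a negative pair, and all three of
their correlations are at most $r$, then
$\P[p_1,p_2,p_3 \le \alpha] \le \sqrt{\alpha}\;\pi_r(\alpha)$.
\end{lem}

We also need the following theorem of Mulgund~\cite{Mul26}.

\begin{lem}[Mulgund]\label{LemMulgund}
Let $Y \sim N(0,\Gamma)$, where $\Gamma$ is an $n \times n$ correlation
matrix such that $\Gamma - \frac1n \one\one^\top$ is positive
semidefinite. Then $\P[\max_i Y_i \le s] \ge \Phi(s)^n$ for all
$s \in \mathbb{R}$.
\end{lem}

Throughout, $N = \#\{i : p_i \le c_1\}$ is the number of Bonferroni
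rejections, and $\theta = \Phibar^{-1}(\alpha)$. Since
$\operatorname{Var}(\sum_i Z_i) \ge 0$, the average of the correlations
$\rho_{ij}$ over $i<j$ is at least $-1/(n-1)$.

\subsection{Proof of Theorem~\ref{ThmGeneral}}

We first refine the usual conditioning argument for positive
dependence~\cite{BY01,BR08} to show that
\begin{equation}\label{EqWeight}
\E W_i \le c_1 - \tfrac14\,\P[p_i \le c_1,\ K_i \ge 2].
\end{equation}
Condition on the residuals $Z_j - \rho_{ij}Z_i$, $j \ne i$, which are
independent of $Z_i$. Only indices with $\rho_{ij} \ge 0$ enter the
definition of $K_i$. Hence $K_i = K(p_i)$ for a nonincreasing function
$K$, while $p_i$ remains uniform. Let
$J = \{p > c_1 : p \le c_{K(p)}\}$.

If $J$ is empty, the conditional mean of $W_i$ equals
$\int_0^{c_1} b_{K(p)}\,dp$. The conditional version
of~\eqref{EqWeight} then holds because $b_k \le 1/2$ for $k \ge 2$.

Otherwise, we compare $K(p)$ with the fixed value
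$k = \min_{p \in J} K(p) \ge 2$, attained at some $p_0 \in J$. We have
$K \ge k$ on $(0,c_1] \cup J$. We also have $J \subseteq (c_1,c_k]$,
because $p_0 \le c_k$ and any larger $p \in J$ has $K(p) = k$. The
conditional mean is therefore at most $b_k c_1 + (c_k - c_1)/k$.
By~\eqref{EqCrit}, this quantity is at most
\[
c_1\Big(\frac12 + \frac{k-1}{k(k+1)}\Big) \le \frac{2c_1}{3}
\quad\text{if } k \le \frac n2,
\qquad
\frac{\alpha}{k(n-k+1)} \le \frac{\alpha}{2(n-1)} \le \frac{3c_1}{4}
\quad\text{if } k > \frac n2 .
\]
This proves~\eqref{EqWeight}, and summing over $i$ gives
$\E\sum_i W_i \le \alpha - A/4$.

Next, we claim that $\one\{R \ge 1\} \le \sum_i W_i - (I-1)_+ + D$. For
$I \ge 1$ this follows from $\sum_i W_i \ge I$, and for $I = 0$ it
follows from the definition of $D$. Taking expectations
yields~\eqref{EqGeneral}.

It remains to bound $D$. Every $i \in S$ has $K_i \le R$, since
otherwise $K_i$ of the $p$-values would be at most $c_{K_i}$,
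contradicting the maximality of $R$. If $R \le n-1$ and $i \in S$ has no
negative partner in $S$, then $K_i = R$ and $W_i \ge 1/R$. This gives
(a). In case (b), each $i$ with $p_i \le c_1$ has $K_i \le n/2$, and so
$W_i \ge 1/2$. In case (c), part (a) lets us assume that $S$ is a
negative pair. Both of its elements then have $K_i = 1$, so
$\sum_i W_i \ge 1$ if either $p$-value is at most $c_1$. \qed

\subsection{Proof of Theorem~\ref{ThmArb}}

We may assume that there is a negative pair, since otherwise the Simes
inequality applies. Because $\kappa^2 < 2$, we can fix
$\rho_0 \in (-1,-1/2)$ such that
\[
\eta := 1 - \big(\kappa^{1/(1+\rho_0)}-1\big)^2 > 0 .
\]
Define $\epsilon > 0$ by $2/(1+\rho_0) = 4 + 2\epsilon$, and let
$\delta = \min\{\epsilon/4,\,1/20\}$. We show that $\E D \le Q$ for
small $\alpha$, treating the cases $n \le \alpha^{-\delta}$ and
$n > \alpha^{-\delta}$ separately. All asymptotic statements refer to
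$\alpha \to 0$ with $\kappa$ fixed. They are uniform in $n$, in $\Sigma$
and in the critical values.

\subsubsection{Few nulls: $n \le \alpha^{-\delta}$}

Let $r = \max_{i<j}\rho_{ij} \ge -1/2$ and $u = \pi_r(c_1)$. By
Lemma~\ref{LemPair}(a),
\[
u \ge c_1^4 \qquad\text{and}\qquad \pi_r(\alpha) \le n^4 u .
\]
Let $\mathcal{B}$ be the event that $R \ge 3$ and $S$ contains a
negative pair. On this event, some triple that includes a negative pair
has all its $p$-values at most $\alpha$. Lemma~\ref{LemTriple} gives
$\P[\mathcal{B}] \le n^7\sqrt{\alpha}\,u$.

Outside $\mathcal{B}$ we have $R \le n-1$. Parts (a) and (c) of
Theorem~\ref{ThmGeneral} then show that $D = 0$ unless some negative
pair has both $p$-values in $(c_1,c_2]$. Also, outside $\mathcal{B}$, a
negative pair with both $p$-values at most $c_1$ must be all of $S$, in
which case $I = 2$. It follows that
\begin{equation}\label{EqFew}
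Q - \E D \ge \frac A4
 + \sum_{i<j:\ \rho_{ij}<0}
   \big[\pi_{\rho_{ij}}(c_1) - q_{\rho_{ij}}(c_1,c_2)\big]
 - 2n^9\sqrt{\alpha}\,u .
\end{equation}

If $\rho_0 \le \rho_{ij} < 0$, then Lemma~\ref{LemPair}(b) shows that
the term in brackets is at least $\eta\,\pi_{\rho_{ij}}(c_1)$. If
$\rho_{ij} < \rho_0$, put $t_2 = \Phibar^{-1}(c_2)$. For small $\alpha$,
\[
q_{\rho_{ij}}(c_1,c_2) \le \P[Z_i + Z_j \ge 2t_2]
\le \Phibar\big(t_2\sqrt{4+2\epsilon}\,\big)
= c_2^{4+2\epsilon+o(1)} \le c_1^{4+\epsilon} \le \alpha^{\epsilon}u .
\]
Finally, consider a pair whose correlation is $r$. If $r \ge 0$, then
$A \ge 2u$. If $r < 0$, then this pair contributes at least $\eta u$ to
the sum in~\eqref{EqFew}. In both cases,
\[
Q - \E D \ge
\big(\min\{\eta,\tfrac12\} - n^2\alpha^{\epsilon}
 - 2n^9\sqrt\alpha\,\big)\,u .
\]
By the choice of $\delta$, the two subtracted terms are at most
$\alpha^{\epsilon/2}$ and $2\alpha^{1/20}$. The right-hand side is
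therefore positive for small $\alpha$.

\subsubsection{Many nulls: $n > \alpha^{-\delta}$}

In this regime $n \to \infty$, and union bounds over triples are too
costly. We use instead two lower bounds on $Q$, which are proved in
Section~\ref{SecLemQ}.

\begin{lem}\label{LemQ}
For $n > \alpha^{-\delta}$ and small $\alpha$,
\[
Q \ge \frac{\alpha^2}{300}
\qquad\text{and}\qquad
Q \ge \frac{1}{8n^2}\sum_{i \ne j:\ \rho_{ij} \ge 0}
  \pi_{\rho_{ij}}(\alpha).
\]
\end{lem}

We split $\E D$ according to the value of $R$.

\paragraph{Range 1: $R \le \sqrt n$.}
Here $c_R \le c' := \alpha/(n - \sqrt n)$. For $n \ge 4$ we have
$c' \le 2\alpha/n$ and $c' - c_1 \le 2\alpha n^{-3/2}$. If $D > 0$, then
by parts (a) and (b) of Theorem~\ref{ThmGeneral} there is a negative
pair with $p_i \in (c_1,c']$ and $p_j \le c'$. Given a positive value of
$Z_i$, the variable $Z_j$ has nonpositive mean and variance at most one.
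The conditional probability of $p_j \le c'$ is thus at most $c'$, and
\[
\E[D;\ R \le \sqrt n\,] \le n^2(c'-c_1)\,c' \le 4\alpha^2/\sqrt n .
\]

\paragraph{Range 2: $\sqrt n < R \le 0.9n$.}
Here $c_R \le 10\alpha/n$. By part (a), $D$ is at most $n^{-1/2}$ times
the number of ordered negative pairs in $S$. Hence
\[
\E[D;\ \sqrt n < R \le 0.9n] \le n^{3/2}(10\alpha/n)^2
 = 100\alpha^2/\sqrt n .
\]
Ranges 1 and 2 together contribute $o(\alpha^2)$.

\paragraph{Range 3: $R > 0.9n$.}
Since a negative pair exists, $\P[R = n] \le \alpha^2$. Now fix $i$ and
list its negative partners in a deterministic order $j_1, j_2,\dots$.
Suppose that $i \in S$ and that $j_\ell$ is the first of them to lie in
$S$. Then $R \le n-\ell+1$, so that
$\max\{p_i, p_{j_\ell}\} \le c_R \le \alpha/\ell$. This last event has
probability at most $(\alpha/\ell)^2$. By part (a),
\begin{equation}\label{EqRangeThree}
\E[D;\ R > 0.9n] \le \alpha^2
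 + \frac{1}{0.9}\sum_{\ell \ge 1}\frac{\alpha^2}{\ell^2}
 \le 3\alpha^2 .
\end{equation}
If $Q \ge 4\alpha^2$, the three bounds give $\E D \le Q$, as required.

Suppose instead that $Q < 4\alpha^2$. By conditioning on one of the two
statistics, we find that
$\pi_{0.1}(\alpha) \ge \alpha\,\Phibar(\theta\sqrt{0.9/1.1}\,)$, and so
$\pi_{0.1}(\alpha)/\alpha^2 \to \infty$. The second bound of
Lemma~\ref{LemQ} now implies that only a fraction $o(1)$ of the pairs
have $\rho_{ij} > 0.1$. Call a triple \emph{good} if its three
correlations are at most $0.1$. A fraction $1-o(1)$ of the triples are
good. For a good triple, $Z_i + Z_j + Z_l$ has variance at most $3.6$,
whence
\[
\P[p_i,p_j,p_l \le \alpha] \le \P[Z_i + Z_j + Z_l \ge 3\theta]
 \le \Phibar(\theta\sqrt{2.5}\,) = o(\alpha^2).
\]
If $R > 0.9n$ and $\alpha$ is small, then $S$ contains at least
$\frac12\binom n3$ good triples. Markov's inequality gives
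$\P[R > 0.9n] = o(\alpha^2)$. Therefore $\E D = o(\alpha^2)$, and the
first bound of Lemma~\ref{LemQ} again yields $\E D \le Q$. \qed

\subsubsection{Proof of Lemma~\ref{LemQ}}
\label{SecLemQ}

Since $\E(N - I) = A$, we have
\begin{equation}\label{EqOverlap}
\E(N-1)_+ \le A + \E(I-1)_+ \le 4Q .
\end{equation}

\paragraph{First bound.}
Let $G$ be an independent standard normal variable, and put
$Y_i = \sqrt{1-1/n}\,Z_i + G/\sqrt n$. The vector $Y$ satisfies the
hypothesis of Lemma~\ref{LemMulgund}. Define
\[
t = \Phibar^{-1}(c_1), \qquad N' = \#\{i : Y_i > t + 1/t\},
\qquad v = \E N' = n\Phibar(t+1/t).
\]
Since $v/\alpha \to 1/e$, we may assume that
$\alpha/4 \le v \le 1/2$. By Lemma~\ref{LemMulgund},
\[
\E(N'-1)_+ = v - \P[N' \ge 1]
\ge v - 1 + \Big(1-\frac vn\Big)^n
\ge \binom n2\frac{v^2}{n^2} - \binom n3\frac{v^3}{n^3}
\ge \frac{v^2}{4} \ge \frac{\alpha^2}{64}.
\]
If $G \le \sqrt n/t$, then $N' \le N$. Hence
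$\E(N-1)_+ \ge \alpha^2/64 - n e^{-n/(2t^2)}$. Now
$\alpha > n^{-1/\delta}$ and
$t^2 \le 2\log(n/\alpha) \le 2(1+1/\delta)\log n$, so the subtracted
term is $o(\alpha^2)$. The first bound follows from~\eqref{EqOverlap}.

\paragraph{Second bound.}
We use the following observation twice. If $\P[F \mid p_j = p]$ is
nonincreasing in $p$, then
$\P[F,\ p_j \le \alpha] \le n\,\P[F,\ p_j \le c_1]$. For
$\rho_{ij} \ge 0$, it gives
$\pi_{\rho_{ij}}(\alpha) \le n\,\P[p_i \le \alpha,\ p_j \le c_1]$. For
fixed $i$, the number of $j \ne i$ with $\rho_{ij} \ge 0$ and
$p_j \le c_1$ is at most $\one\{K_i \ge 2\} + (N-1)_+$. Therefore
\[
\sum_{i \ne j:\ \rho_{ij} \ge 0}\pi_{\rho_{ij}}(\alpha)
\le n\sum_i \P[p_i \le \alpha,\ K_i \ge 2] + n^2\,\E(N-1)_+ .
\]
As in the proof of Theorem~\ref{ThmGeneral}, the probability
$\P[K_i \ge 2 \mid p_i = p]$ is nonincreasing in $p$. The first term on
the right is thus at most $n^2A \le 4n^2Q$. The second is at most
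$4n^2Q$ by~\eqref{EqOverlap}. \qed

\subsection{Proof of Corollary~\ref{CorArb}}

The case $n \le 1$ is immediate. For $n \ge 4$ we have
$c_2/c_1 = n/(n-1) \le 4/3$, and for $n = 3$ we have
$c_2/c_1 = 3\gamma$. These cases follow from~\eqref{EqReduce} and
Theorem~\ref{ThmArb}. For $n = 2$ in part (b), the Simes inequality
applies if $\rho_{12} \ge 0$. If $\rho_{12} \le 0$, then
\begin{equation}\label{EqTwo}
\P[R \ge 1] \le 2\gamma\alpha + \alpha^2,
\end{equation}
which is at most $\alpha$ once $\alpha \le 1-2\gamma$. \qed

\subsection{Proof of Theorem~\ref{ThmNeg}}

Let $n \ge 3$ and $\Pi = \sum_{i<j}\pi_{\rho_{ij}}(c_1)$. By Slepian's
inequality, for any set $T$ of $k \ge 2$ indices and any pair
$\{i,j\} \subseteq T$,
\begin{equation}\label{EqSlepian}
\P[p_l \le c \text{ for all } l \in T]
 \le c^{k-2}\,\pi_{\rho_{ij}}(c).
\end{equation}
Averaging~\eqref{EqSlepian} over the pairs in each triple and applying
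the third Bonferroni inequality, we obtain
$\P[N \ge 1] \le \alpha - (1-\alpha/3)\Pi$. It therefore suffices to
prove that
\begin{equation}\label{EqGoal}
\P[R \ge 1,\ N = 0] \le 0.98\,\Pi .
\end{equation}

\paragraph{Case 1: $n \ge 4$.}
It is enough to treat Hochberg's procedure, which rejects everything
that $\Hoch_{0.4}$ does. We take a union bound over $S$ and
average~\eqref{EqSlepian} over the pairs in $S$. This bounds the
left-hand side of~\eqref{EqGoal} by $\sum_{i<j} g(\rho_{ij})$, where
\[
g(\rho) = q_\rho(c_1,c_2)
 + \sum_{k=3}^n \binom{n-2}{k-2}\binom k2^{-1} c_k^{k-2}\,\pi_\rho(c_k).
\]
The coefficient $\binom{n-2}{k-2}$ counts the multisets of size $k-2$
drawn from $n-k+1$ objects, so it is at most $(n-k+1)^{k-2}$. Hence
$\binom{n-2}{k-2}c_k^{k-2} \le \alpha^{k-2}$. Moreover,
$c_2/c_1 \le 4/3$, $c_3/c_1 \le 2$ and $c_k/c_1 \le k$. For
$\rho \in [-1/3,0]$, Lemma~\ref{LemPair} applies with $\beta \le 3$ and
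gives
\[
\frac{g(\rho)}{\pi_\rho(c_1)}
\le \big((4/3)^{3/2}-1\big)^2 + \frac{8\alpha}{3}
 + \sum_{k \ge 4}\frac{2k^2}{k-1}\,\alpha^{k-2}
\le 0.292 + 0.134 + 0.029 < 0.46 .
\]
By Lemma~\ref{LemPair}(c), the function $g$ is nondecreasing on
$[-1,0]$. Thus
$g(\rho) \le 0.46\,[\pi_\rho(c_1) + \pi_{-1/3}(c_1)]$ on this whole
interval. The average correlation is at least $-1/3$, so
Lemma~\ref{LemPair}(c) and Jensen's inequality give
$\binom n2\pi_{-1/3}(c_1) \le \Pi$. Consequently
$\sum_{i<j}g(\rho_{ij}) \le 0.92\,\Pi$, which proves~\eqref{EqGoal}.

\paragraph{Case 2: $n \le 3$ and $\gamma = 0.4$.}
The case $n \le 1$ is immediate, and $n = 2$ follows
from~\eqref{EqTwo}. Let $n = 3$, so that $c_2/c_1 = 1.2$. The argument
of Case 1, with $-1/2$ in place of $-1/3$, gives
\[
\sum_{i<j} q_{\rho_{ij}}(c_1,c_2) \le 2(1.2^2-1)^2\,\Pi \le 0.39\,\Pi .
\]
It remains to show that $\P[R = 3] \le 0.57\,\Pi$. Let
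$\bar\rho \ge -1/2$ be the average correlation, so that
$\Pi \ge 3\pi_{\bar\rho}(c_1) \ge \alpha^4/27$. If $\bar\rho \ge -3/8$,
we apply~\eqref{EqSlepian} to the pair with the lowest correlation, and
then Lemma~\ref{LemPair}(a) with $\beta \le 3.2$. This yields
\[
\P[R = 3] \le \alpha\,\pi_{\bar\rho}(\alpha)
 \le 3^{2.2}\alpha\,\Pi \le 0.57\,\Pi .
\]
If $\bar\rho < -3/8$, then $Z_1+Z_2+Z_3$ has variance at most $3/4$, and
so $\P[R = 3] \le \Phibar(\theta\sqrt{12}) \le \alpha e^{-5.5\theta^2}$.
We also have $\alpha \ge e^{-1.2\theta^2}$. Indeed, this holds at
$\alpha = 0.05$, and the derivative of $-\log\Phibar(\theta)$ is at most
$\theta + 1/\theta \le 2.4\theta$ for $\theta \ge 1$. Therefore
$\P[R = 3] \le \alpha^{5.5} \le 27\alpha^{1.5}\,\Pi \le 0.31\,\Pi$. \qed

\subsection{Proof of Proposition~\ref{PropSharp}}

For $n = 3$ the statistics sum to zero, so they cannot all be positive.
For both $n = 2$ and $n = 3$, and for $\alpha < 1/2$, we thus have
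\[
\P[R \ge 1] = \alpha
 + \binom n2\big[q_{-1/2}(c_1,c_2) - \pi_{-1/2}(c_1)\big].
\]
Let $\kappa = c_2/c_1$ and $t = \Phibar^{-1}(c_1)$. As $\alpha \to 0$, we
have $t\,(t - \Phibar^{-1}(c_2)) \to \log\kappa$. The bivariate normal
density at $(t + x/t,\ t + y/t)$, divided by its value at $(t,t)$, is
bounded by $e^{-2(x+y)}$ and converges to it. By dominated convergence,
\[
\frac{q_{-1/2}(c_1,c_2)}{\pi_{-1/2}(c_1)} \longrightarrow
\Bigg(\frac{\int_{-\log\kappa}^0 e^{-2x}\,dx}
 {\int_0^\infty e^{-2x}\,dx}\Bigg)^2 = (\kappa^2-1)^2 .
\]
In the cases listed, $\kappa$ equals $2$, $3/2$ or $3\gamma$. Each of
these exceeds $\sqrt2$, so the limit exceeds one, and
$\P[R \ge 1] > \alpha$ for small $\alpha$. The claim follows because
equality is approached in~\eqref{EqReduce}. \qed

\section{Discussion}

We have shown that, for one-sided Gaussian tests at small levels,
negative correlation can harm Hochberg's procedure only when exactly
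two or three nulls are true, and that one changed critical value removes
this defect. Positive semidefiniteness is essential to the argument. It
guarantees that some pairs are not too negatively correlated, and the
Bonferroni overlap of those pairs pays for all the others.

Several questions remain open. The most useful next step would be to
show that Corollary~\ref{CorArb}(a) holds at $\alpha = 0.025$ for
correlations of mixed sign. Theorem~\ref{ThmGeneral} applies at that
level, but our estimates of $Q$ and $\E D$ are too crude. We have also
not treated the boundary value $\gamma = \sqrt2/3$, statistics with
estimated variances, or the full closed Simes procedure.

\appendix

\section{Proofs of technical tools}
\label{AppTools}

\subsection{Proof of Lemma~\ref{LemPair}}

Let $f_\rho$ denote the standard bivariate normal density with
correlation $\rho$.

\paragraph{Part (a).}
If $\rho \ge 0$, then $\P[p_2 \le x \mid p_1 = p]$ is nonincreasing in
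$p$. Lowering one threshold from $c'$ to $c$ therefore multiplies the
joint probability by at least $c/c'$, and we do this for each coordinate
in turn.

If $\rho < 0$, let $F(t) = \P[Z_1 \ge t,\ Z_2 \ge t]$. Differentiating
$F(t) = \int_{[0,\infty)^2} f_\rho(x+t,y+t)\,dx\,dy$ gives
\[
-\frac{F'(t)}{F(t)}
= \frac{2\,\E[Z_1 \mid Z_1 \ge t,\ Z_2 \ge t]}{1+\rho}
\le \beta\,\E[Z_1 \mid Z_1 \ge t]
= \beta\,\frac{\phi(t)}{\Phibar(t)} .
\]
The inequality holds because $\P[Z_2 \ge t \mid Z_1 = x]$ is decreasing
in $x$. Integrating in $t$ proves the first claim. The second claim
follows, for either sign of $\rho$, by letting $c' \to 1$.

\paragraph{Part (b).}
Write $\pi = \pi_\rho(c)$, $q = q_\rho(c,c')$ and
$w = \P[p_1 \le c < p_2 \le c']$. For $\rho \le 0$, the density
$f = f_\rho$ satisfies
\begin{equation}\label{EqRR}
f(x,y)\,f(x',y') \le f(x,y')\,f(x',y)
\qquad\text{whenever } x \le x' \text{ and } y \le y'.
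\end{equation}
Integrating this inequality gives $\pi q \le w^2$. Hence
$\pi_\rho(c') = \pi + 2w + q \ge (\sqrt\pi + \sqrt q\,)^2$, and the claim
follows from part (a).

\paragraph{Part (c).}
For $-1 < \rho \le 0$ and $x,y \ge 1$,
\[
\frac{\partial}{\partial\rho}\log f_\rho(x,y)
= \frac{\rho}{1-\rho^2} + \frac{(x-\rho y)(y-\rho x)}{(1-\rho^2)^2}
\ge \frac{\rho + xy}{1-\rho^2} \ge 0 .
\]
Since $\Phibar^{-1}(c') > 1$, it follows that $q_\rho(c,c')$ is
nondecreasing. By Plackett's identity~\cite{Pla54},
$\partial_\rho\pi_\rho(c) = f_\rho(t,t)$ with $t = \Phibar^{-1}(c)$. This
derivative is nondecreasing, so $\pi_\rho(c)$ is convex. Both statements
extend to $\rho = -1$ by continuity. \qed

\subsection{Proof of Lemma~\ref{LemTriple}}

Let $\rho_{12} < 0$, write $a = \rho_{13}$ and $b = \rho_{23}$, and let
$P$ be the probability to be bounded. If $b \le 0$, we raise $\rho_{12}$
and $\rho_{23}$ to zero. Slepian's inequality then gives
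$P \le \alpha\,\pi_a(\alpha) \le \sqrt\alpha\,\pi_r(\alpha)$. The case
$a \le 0$ is symmetric.

Now let $a,b > 0$. The determinant
$1 - a^2 - b^2 - \rho_{12}^2 + 2ab\rho_{12}$ is nonnegative, so
$s^2 := 1-a^2-b^2 > 0$. We may therefore raise $\rho_{12}$ to zero, which
can only increase $P$. After this change, $Z_1$ and $Z_2$ are
independent, so $P \le \alpha^2$. Their conditional density given
$Z_3 \ge \theta$ is proportional to
\[
f(x,y) = \phi(x)\,\phi(y)\,\Phi\big((ax+by-\theta)/s\big).
\]
Since $\log\Phi$ is concave and $a,b > 0$, this function
satisfies~\eqref{EqRR}. Integrating~\eqref{EqRR} over
$x < \theta \le x'$ and $y < \theta \le y'$ shows that the events
$\{Z_1 \ge \theta\}$ and $\{Z_2 \ge \theta\}$ are nonpositively
correlated given $Z_3 \ge \theta$. In other words,
$P \le \pi_a(\alpha)\,\pi_b(\alpha)/\alpha$. The geometric mean of our
two bounds gives
\[
P \le \sqrt{\alpha\,\pi_a(\alpha)\,\pi_b(\alpha)}
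 \le \sqrt\alpha\;\pi_r(\alpha),
\]
as claimed. \qed

\end{document}
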